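\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcounter{cl}[thm]
\newtheorem{claim}[cl]{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\clos}{\operatorname{cl}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Miss}{\operatorname{Miss}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
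\newcommand{\cG}{\mathcal G}
\newcommand{\restrict}{\upharpoonright}

\title{A Dichotomy for the Stable Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable core $\la L[S],\in,S\ra$ is an inner model, introduced by Friedman, over which the universe is class generic. Friedman, Gitman and M\"uller asked whether it resembles the canonical inner models or $\HOD$, and which universes are stable cores of their outer models. Assuming a proper class of measurable cardinals, we show that $V$ is the stable core of an outer model if and only if Mighty Mouse does not exist. Friedman showed that Mighty Mouse is an obstruction, and we prove that it is the only one. In its absence, every set can be forced into the stable core, $V$ is the stable core of a class-forcing extension, and $V$ has a class-forcing extension which is its own stable core. The proof embeds an initial segment of the core model $K$ into the stable core and uses a code which can be read through any such embedding.
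\end{abstract}

\maketitle

\section{Introduction}

In \cite{Fr12}, Friedman isolated a small amount of information about the universe which suffices to make all of it generic. For $n\geq1$, a strong limit cardinal $\alpha$ is $n$-\emph{good} if $\Sigma_n$-collection holds in $H_\alpha$. In the formulation of \cite{FGM}, the \emph{stability predicate} is
\[S=\{(n,\alpha,\beta)\mid \alpha,\beta\text{ are $n$-good and }H_\alpha\prec_{\Sigma_n}H_\beta\},\]
and the \emph{stable core} is $\la L[S],\in,S\ra$. Friedman's theorem is that $V$ is a generic extension of the stable core by a definable class forcing with the $\Ord$-cc.

Friedman, Gitman and M\"uller \cite{FGM} asked what kind of inner model this is. At one extreme are the canonical models, such as $L$ and the core model $K$, which set forcing cannot alter. At the other is $\HOD$, which can be anything at all: every universe has a class-forcing extension satisfying $V=\HOD$ (by the method of McAloon \cite{McA}), and every universe is the $\HOD$ of a class-forcing extension (Roguski \cite{Rog}). Using ideas from the study of $L[\mathrm{Card}]$ in \cite{KMV} and \cite{We}, they showed that the stable core can have a discrete proper class of measurable cardinals. They also showed that sets generic over $L$ or $L[\mu]$ can be coded into it. They closed by asking when $V$ is the stable core of an outer model.

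Friedman \cite{Fr22} found an obstruction. \emph{Mighty Mouse} is the least mouse with a measurable cardinal which is Woodin for definable classes. It is stronger than a proper class of strong cardinals and weaker than a Woodin cardinal. If it exists, then the stable core is contained in one of its iterates, so Mighty Mouse itself cannot be coded into the stable core.

In this article, we show that, given measurable cardinals, there is no other obstruction.

\begin{thm}\label{th:main}
Suppose there is a proper class of measurable cardinals. Then the following are equivalent.
\begin{itemize}
\item[(1)] Mighty Mouse does not exist.
\item[(2)] Every set belongs to the stable core of some set-forcing extension.
\item[(3)] $V$ is the stable core of a class-forcing extension.
\item[(4)] $V$ is the stable core of an outer model.
\item[(5)] $V$ has a class-forcing extension which is its own stable core.
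\end{itemize}
\end{thm}

So either the stable core is confined to an iterate of a countable mouse, or it is as flexible as $\HOD$. The new implications are those from (1); the implications to (1) follow from \cite{Fr22}. We do not assume that $V$ is a canonical model or is generic over one, and we assume nothing about its cardinal arithmetic. (In (4), as usual, we think of $V$ as a countable transitive model.)

One measurable cardinal suffices for a local version.

\begin{thm}\label{th:local}
Suppose $\kappa$ is measurable. Then $V_\kappa$ is the stable core of one of its class-forcing extensions if and only if Mighty Mouse does not exist.
\end{thm}

Along the way we show that, without Mighty Mouse, the stable core is close to $V$ even before any forcing is done.

\begin{thm}\label{th:close}
Suppose $\kappa$ is measurable and Mighty Mouse does not exist. Then there is an elementary embedding, definable in $V_\kappa$, of $K|\kappa$ into a premouse definable in the stable core of $V_\kappa$. Moreover, $(\beta^+)^{L[S]}=\beta^+$ for all singular $\beta$ in a club subset of $\kappa$.
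\end{thm}

Let us describe the proof. The codes in \cite{FGM} are read by comparing $S$ with a fixed model, $L$ or $L[\mu]$, which is known beforehand to lie in the stable core. We do not know that $K$ lies in the stable core. We only have a copy of an initial segment of $K$, and the copy may change when we write the code. We therefore use a feature that every definable embedding preserves. We choose two sets $X,Y\in K$ and record information in the pattern of cardinals $\alpha$ at which $X\cap\alpha$ and $Y\cap\alpha$ are definable over $V[G]_\alpha$. Sections~\ref{sec:rulers} and~\ref{sec:embedding} give the stable core the means to see this pattern, and Sections~\ref{sec:control} and~\ref{sec:coding} show how to control it.

Several of the tools are borrowed. Comparing all generic versions of a mouse at once is a standard device, familiar from work of Steel and Woodin. The use of the mice projecting to a cardinal, and of the cofinality of their stack, is in the spirit of \cite{JSSS} and \cite{CZ}. The construction in Section~\ref{sec:control} adapts Friedberg's jump inversion \cite{Fb} and is related to the stability-preserving predicates of \cite{Fr12}.

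\section{Preliminaries}\label{sec:preliminaries}

Definitions may use parameters unless we say otherwise. We write $\la V_\alpha,A\ra$ for $\la V_\alpha,\in,A\cap V_\alpha\ra$, and we call $\alpha$ \emph{worldly} if $V_\alpha\models\ZFC$.

Whether $(n,\alpha,\beta)\in S$ depends only on $H_\beta$. So for worldly $\alpha$, the stable core of $V_\alpha$ is $\la L_\alpha[S],\in,S\cap V_\alpha\ra$. The predicate $S$ also recognizes the worldly cardinals.

\begin{prop}\label{prop:worldly}
An ordinal $\alpha$ is worldly if and only if for every $m\geq 1$ there is $\gamma<\alpha$ with $(m,\gamma,\alpha)\in S$.
\end{prop}
\begin{proof}
For the forward direction, use reflection in $V_\alpha=H_\alpha$. For the converse, $\alpha$ is an uncountable strong limit cardinal and $H_\alpha$ satisfies collection. So $H_\alpha$ is a model of $\ZFC$ closed under power sets, and it equals $V_\alpha$.
\end{proof}

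\begin{thm}[Friedman \cite{Fr12}; see {\cite[Section 1]{FGM}} for this version of $S$]\label{th:generic}
Let $U$ be a transitive set model of $\ZFC$ with stable core $N$. There is a class partial order $\mathbb F$, defined in $N$ without parameters by a formula independent of $U$, whose $N$-definable antichains are sets in $N$. In any extension of the universe in which $U$ is countable, there is an $N$-generic $g\subseteq\mathbb F$ with $N[g]=U$.
\end{thm}

Generic filters for $\mathbb F$ will always be taken from a fixed collapse extension. Since $\mathbb F$ has the $\Ord$-cc, it is pretame. So its forcing relations are definable in $N$, and every extension $N[g]$ satisfies $\ZFC^-$ with $N$ and $S$ as predicates (see \cite{Fr00} and \cite{HKS}). We allow these predicates in definitions over $N[g]$.

Our premice and iteration trees are those of \cite{MS} and \cite{St}. We write $M|\eta$ for the initial segment of $M$ at $\eta$, $M\|\eta$ for its passive version, and $\lhd$ for the proper initial segment relation. As usual, we suppress the distinction between a type III premouse and its squash, extending iteration maps canonically to the unsquashed structures.

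Let $A$ be a class of a model of $\ZFC$. A cardinal $\mu$ is \emph{$A$-strong to $\nu$} if there is an extender embedding $j$ with critical point $\mu$ such that $j(\mu)>\nu$, the ultrapower contains $V_\nu$, and $j(A)\cap V_\nu=A\cap V_\nu$. It is \emph{$A$-strong} if this holds for all $\nu$. The model satisfies ``\emph{$\Ord$ is Woodin}'' if it has an $A$-strong cardinal for every definable class $A$. If a premouse satisfying $\ZFC$ fails to satisfy this, then by minimizing parameters we find a counterexample $A$ defined by a formula without parameters. We call such a formula a \emph{witness}.

A premouse $M$ is \emph{mighty} if some extender on its sequence, possibly the top one, has a critical point $\mu$ such that $M|\mu$ satisfies ``$\Ord$ is Woodin''. \emph{Mighty Mouse exists} if there is a countable $(\omega_1+1)$-iterable mighty premouse, and Mighty Mouse is then the least sound one. Its iterability is a $\Pi^1_2$ property, so it persists to outer models. It exists if there is an inner model with a Woodin cardinal, since the construction of \cite{MS} reaches it there. A ${\leq}2^{\omega_1}$-closed forcing adds no countable premice and no $(\omega_1+1)$-strategies, so it preserves the nonexistence of Mighty Mouse.

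The next theorem is used only for the implications to (1) in Theorem~\ref{th:main} and the corresponding half of Theorem~\ref{th:local}.

\begin{thm}[Friedman \cite{Fr22}]\label{th:capture}
If Mighty Mouse exists, then the stable core is definable over an inner model resulting from an iteration of Mighty Mouse. In particular, all reals of $L[S]$ belong to Mighty Mouse, and no real coding Mighty Mouse is in $L[S]$.
\end{thm}

We need the following facts about the core model.

\begin{thm}[Jensen--Steel \cite{JS}; Mitchell--Schimmerling \cite{MSch} for (3)]\label{th:K}
Suppose there is no inner model with a Woodin cardinal. There are $\Sigma_2$-formulas defining a proper class premouse $K\models\ZFC$ and an iteration strategy for it for set-sized trees, with the following properties.
\begin{itemize}
\item[(1)] $K^{V[G]}=K$ for every set-forcing extension $V[G]$.
\item[(2)] If $\beta$ is a singular cardinal, then $(\beta^+)^K=\beta^+$.
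\item[(3)] If $\beta$ is a singular cardinal which is regular in $K$, then it is measurable in $K$.
\end{itemize}
\end{thm}

The measurability in (3) is witnessed on the extender sequence of $K$ (see \cite{Sch}). Suppose that Mighty Mouse does not exist. Then $K$ exists, and it is not mighty because countable elementary substructures of its levels are iterable. If $\kappa$ is inaccessible, then Theorem~\ref{th:K} also applies in $V_\kappa$. Since $\Sigma_2$-formulas are upward absolute from $V_\kappa$, we get $K^{V_\kappa}=K|\kappa$, and the two iteration strategies agree.

Call $\kappa$ \emph{suitable} if it is inaccessible, $(\kappa^+)^K=\kappa^+$, and $K|\kappa$ does not satisfy ``$\Ord$ is Woodin''. Measurable cardinals enter our proofs only through the following proposition.

\begin{prop}\label{prop:suitable}
If Mighty Mouse does not exist, then every measurable cardinal $\kappa$ is suitable and a limit of suitable cardinals.
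\end{prop}
\begin{proof}
Prikry forcing makes $\kappa$ a singular cardinal, preserves $\kappa^+$, and changes neither $V_\kappa$ nor $K$. By Theorem~\ref{th:K} in the extension, $(\kappa^+)^K=\kappa^+$ and $\kappa$ is measurable in $K$. Since $K$ is not mighty, $\kappa$ is suitable.

Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. Then $j(K)|\kappa=K|\kappa$, and every $X\subseteq\kappa$ in $K$ equals $j(X)\cap\kappa\in j(K)$. So $\kappa$ is suitable in $M$, and hence it is a limit of suitable cardinals.
\end{proof}

\section{Rulers are definable in the stable core}\label{sec:rulers}

In this section, we show that a definable class whose initial segments code mice in the stable core is itself definable in the stable core.

Let $M$ be a premouse and $\beta$ an uncountable cardinal of $M$. A \emph{$\beta$-level} of $M$ is a passive $R\lhd M$ with $\beta\in R$ and $\rho_\omega(R)=\beta$. The heights of the $\beta$-levels are cofinal in $(\beta^+)^M$. Using G\"odel pairing, we define the \emph{code} of a $\beta$-level $R$ to be
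\[t(R)=\{\la\varphi,\vec\xi\,\ra\mid \vec\xi\in\beta^{<\omega}\text{ and }R\models\varphi(\beta,\vec\xi\,)\}\subseteq\beta.\]
By soundness, every element of $R$ is definable in $R$ from ordinals ${\leq}\beta$, so the code determines $R$. We write $t(R)\lhd t(R')$ when $R\lhd R'$. This well-orders the codes of $\beta$-levels.

For a class of ordinals $y$ and an ordinal $e=\la\varphi,\vec a\ra$, let
\[y_e=\{\xi\mid\la\varphi,\vec a^\frown\xi\ra\in y\}.\]
The sets $t(R)_e$ for $e<\beta$ are exactly the subsets of $\beta$ definable over $R$. If $\gamma>e$ is an uncountable cardinal of $M$, then $(y\cap\gamma)_e=y_e\cap\gamma$.

\begin{prop}\label{prop:codes}
Let $y$ be the code of a $\beta$-level of $M$.
\begin{itemize}
\item[(1)] If $z$ is the code of a $\beta$-level and $z\lhd y$, then $z=y_e$ for some $e<\beta$.
\item[(2)] Suppose $e<\gamma<\beta$ and $y\cap\gamma$ is the code of a $\gamma$-level. If $y_e$ is the code of a $\beta$-level and $y_e\lhd y$, then $y_e\cap\gamma$ is the code of a $\gamma$-level and $y_e\cap\gamma\lhd y\cap\gamma$.
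\item[(3)] If $M=K$ and $\beta$ is inaccessible, then
\[\clos(y)=\{\gamma<\beta\mid y\cap\gamma\text{ is the code of a $\gamma$-level of }K\}\]
is club in $\beta$.
\end{itemize}
\end{prop}
\begin{proof}
Let $y=t(R)$. For (1), the level coded by $z$ is an element of $R$, so $z$ is definable over $R$.

For (2), let $e=\la\varphi,\vec a\ra$. There is a first-order statement about $\beta$ and $\vec a$ saying that $\varphi(\beta,\vec a,\cdot)$ defines the code of a proper initial segment which is a $\beta$-level. This statement belongs to $y$, and hence to $y\cap\gamma$.

For (3), it suffices to show that an uncountable $K$-cardinal $\gamma<\beta$ is in $\clos(y)$ if and only if the elementary hull of $\gamma\cup\{\beta\}$ in $R$ meets $\beta$ in $\gamma$. Suppose the hull has this property. Its transitive collapse $\bar R$ has $\rho_\omega(\bar R)=\gamma$, which is the critical point of the uncollapse. No extender is indexed at the cardinal $\gamma$, so $\bar R\lhd K$ by condensation \cite[Theorem 5.1]{St}, and $t(\bar R)=y\cap\gamma$. Conversely, suppose $y\cap\gamma=t(\bar R)$ for a $\gamma$-level $\bar R$. A formula with parameters below $\gamma$ which defines some $\xi<\beta$ in $R$ defines some $\bar\xi<\gamma$ in $\bar R$. This fact is recorded in $y\cap\gamma$, so $\xi=\bar\xi$.
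\end{proof}

Fix a transitive set model $U\models\ZFC$ with stable core $N$, and a premouse $W$ of height $\Ord^U$ which is definable in $N$. In the rest of this section, ``class'' and ``club'' refer to $\Ord^U$. A \emph{ruler} for $W$ is a pair $(Y,D)$ of classes of ordinals such that $D$ is club and $Y\cap\beta$ is the code of a $\beta$-level of $W$ for every $\beta\in D$.

\begin{thm}\label{th:rulers}
Let $J\in N$. Suppose a formula of the forcing language assigns to every $x\in J$ and every $N$-generic $g\subseteq\mathbb F$ either nothing or a ruler $(Y^g_x,D^g_x)$ for $W$. Then there are a set $I\in N$, an $N$-definable family of classes $\la Y^s\mid s\in I\ra$, and an $N$-definable club $C$ such that $Y^g_x\in\{Y^s\mid s\in I\}$ and $C\subseteq D^g_x$ whenever these are defined.
\end{thm}
\begin{proof}
We work in $N$. By the $\Ord$-cc, for each $\gamma$ there is a bound on the possible values of $\min(D_x^g\setminus\gamma)$ for $x\in J$. The closure points of the bounding function form the club $C$.

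Fix $x\in J$. Let $T$ be the tree whose nodes on level $\beta\in C$ are the sets $y$ such that some condition forces that $Y_x$ is defined and $Y_x\cap\beta=y$. We order $T$ by end-extension. The nodes on level $\beta$ are codes of $\beta$-levels, and every node has extensions on all higher levels. Incomparable nodes are forced by incompatible conditions, and $N$ has a definable well-order, so every definable antichain of $T$ is a set. Therefore every definable dense class of nodes contains a set which is a maximal antichain, and we can choose one canonically.

Call a node \emph{isolated} if it has only one extension on each higher level.

\begin{claim}
The isolated nodes are dense in $T$.
\end{claim}
\begin{proof}
Suppose that the subtree $T'$ of extensions of some node contains no isolated node. Say that $u\in T'$ is \emph{$e$-reducible} if its level is above $e$, the set $u_e$ is a node of $T'$ on the same level, and $u_e\lhd u$. By Proposition~\ref{prop:codes}~(2), if $u$ is $e$-reducible, then so are its predecessors in $T'$ on levels above $e$. Say that $u$ is \emph{permanently $e$-reducible} if $u$ and all of its extensions are $e$-reducible.

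For each $e$, the nodes on levels above $e$ which are either permanently $e$-reducible or not $e$-reducible are dense in $T'$. Let $A_e$ be a set of such nodes which is a maximal antichain of $T'$.

We show that the nodes which are permanently $e$-reducible for some $e$ are dense in $T'$. Given $s\in T'$, choose $\beta\in C$ such that $s$ has two extensions $z\lhd y$ on level $\beta$ and $A_e$ lies below level $\beta$ for all $e<\beta$. By Proposition~\ref{prop:codes}~(1), $z=y_e$ for some $e<\beta$, so $y$ is $e$-reducible. The member of $A_e$ below $y$ is then $e$-reducible, and hence permanently $e$-reducible. So $y$ is permanently $e$-reducible as well.

Now take a set of permanently reducible nodes which is a maximal antichain of $T'$, and a level $\beta$ above it. Every node of $T'$ on level $\beta$ is $e$-reducible for some $e$. This is impossible for the $\lhd$-least such node.
\end{proof}

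Let $I_x$ be a set of isolated nodes which is a maximal antichain of $T$. Each of its members lies on a unique cofinal branch, and the union of that branch is a class definable from $x$ and the node. Whenever $Y^g_x$ is defined, its initial segments form a cofinal branch of $T$, which must meet $I_x$. So $I=\{(x,u)\mid x\in J,\ u\in I_x\}$ is as required.
\end{proof}

\begin{cor}\label{cor:rulers}
If $(Y,D)$ is a ruler for $W$ which is definable in $U$, then $Y$ is definable in $N$.
\end{cor}
\begin{proof}
Write $U=N[g]$ by Theorem~\ref{th:generic}. Apply Theorem~\ref{th:rulers} to the definition of $(Y,D)$, using names for its parameters.
\end{proof}

\section{Embedding the core model into the stable core}\label{sec:embedding}

We begin with two facts about iteration trees of length $\Ord$. They are class versions of standard arguments; compare the proofs of Theorems 3.11 and 6.10 in \cite{St}. In both we work in a transitive model of $\ZFC$, possibly with additional predicates. We suppose that $\cT$ is a definable normal tree of length $\Ord$ on a proper class premouse $M_0\models\ZFC$, with models $M_\xi$, extenders $E_\xi$, and maps $i_{\xi,\eta}$. We let $W=\bigcup_\xi M_\xi\|\lh(E_\xi)$ be its common part model.

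\begin{prop}\label{prop:alternative}
Let $b$ be a definable cofinal branch of $\cT$. Then one of the following holds.
\begin{itemize}
\item[(1)] The branch $b$ does not drop and its direct limit is $W$. So there is a definable elementary embedding $i:M_0\to W$.
\item[(2)] There is a definable club $D\subseteq b$, above all drops of $b$, such that for $\alpha<\beta$ in $D$ we have $\crit(i_{\alpha,\beta})=\alpha$ and $i_{\alpha,\beta}(\alpha)=\beta$. Moreover, $M_\alpha$ and $W$ have the same subsets of $\alpha$ and the same $\alpha$-levels, and $i_{\alpha,\beta}$ maps $(\alpha^+)^W$ cofinally into $(\beta^+)^W$.
\end{itemize}
\end{prop}
In the second case, we will say that $b$ \emph{overflows}.
\begin{proof}
The branch has finitely many drops, because each of its proper initial segments does. We work above them. For $\beta\in b$, let $\mu_\beta$ be the critical point of the extender applied to $M_\beta$ along $b$. These increase, and $\mu_\beta\geq\beta$ for limit $\beta$. The \emph{thread} of an ordinal $\xi\in M_\alpha$ is the nondecreasing sequence of its images $i_{\alpha,\beta}(\xi)$ for $\beta\in b\setminus\alpha$.

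Suppose first that every thread is eventually constant. If $b$ dropped, its models would be sets. There would then be a limit point $\beta$ of $b$ such that all threads starting before $\beta$ have final values below $\beta$. So $M_\beta$ would have height at most $\beta\leq\mu_\beta$, which is impossible. Thus $b$ does not drop. Every element of a model on $b$ is eventually mapped into $W$ and never moved again, so (1) holds.

Now suppose there is an unbounded thread. There is a least one in the order of eventual domination, since a descending $\omega$-sequence of threads would appear in a single $M_\beta$. Call it $\la\nu_\beta\ra$. Since it is unbounded, $\mu_\beta\leq\nu_\beta$ for all $\beta$. Let $D$ be the club of limit points $\beta$ of $b$, above the start of this thread, such that all smaller threads starting before $\beta$ have final values below $\beta$. For $\beta\in D$ we have $\nu_\beta\leq\beta\leq\mu_\beta\leq\nu_\beta$, which gives the first part of (2).

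For $\alpha\in D$, the extender applied to $M_\alpha$ has critical point $\alpha$ and causes no drop. So $M_\alpha$ and $W$ agree below their common value of $\alpha^+$. Finally, each ultrapower map along $b$ past $\alpha$ has critical point $\mu_\gamma\leq\nu_\gamma$, and $\nu_\gamma$ is below the projectum corresponding to its degree. Such a map sends $\nu_\gamma^+$ cofinally into the successor of the image of $\nu_\gamma$, and direct limits preserve this.
\end{proof}

\begin{prop}\label{prop:branch}
Suppose that $W\models\ZFC$, that $\psi$ is a witness for $W$, and that $W|\delta(\cT\restrict\beta)\lhd M_\beta$ for all limit $\beta$. Then $\cT$ has a cofinal branch, defined from $\cT$ by a formula depending only on $\psi$.
\end{prop}
\begin{proof}
Let $A$ be the class defined by $\psi$ in $W$. Let $H$ be the club of $\alpha$ such that $\alpha=\delta(\cT\restrict\alpha)$ and $W|\alpha\prec_{\Sigma_k}W$. Here $k$ is chosen so large that, for $\alpha\in H$, the formula $\psi$ defines $A\cap W|\alpha$ in $W|\alpha$, and every $\mu<\alpha$ fails to be $A$-strong to some $\nu<\alpha$ in $W$.

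Let $\beta$ be a limit point of $H$. We claim that a final segment of $H\cap\beta$ is contained in $[0,\beta]_\cT$. The set $A\cap W|\beta$ belongs to $M_\beta$, so it is in the range of $i_{\gamma,\beta}$ for some $\gamma<_\cT\beta$ above all drops of $[0,\beta]_\cT$. Suppose $\alpha\in H\cap(\gamma,\beta)$ is not on $[0,\beta]_\cT$. Then there is $\xi+1<_\cT\beta$ whose $\cT$-predecessor $\zeta$ satisfies $\gamma\leq\zeta<\alpha\leq\xi$. Let $E=E_\xi$ and $\mu=\crit(E)$. We have $\mu<\nu(E_\zeta)<\alpha$. We also have $\alpha\leq\nu(E)$, because $\alpha<\lh(E)$ is a cardinal of $W$.

Since $A\cap W|\beta$ is in the range of $i_{\zeta,\beta}$ and $\crit(i_{\xi+1,\beta})\geq\nu(E)$, the set $i_E(A\cap W|\mu)$ agrees with $A$ on $W|\alpha$. By the initial segment condition, $E\restrict\nu\in W$ for every $W$-cardinal $\nu<\alpha$. These extenders show that $\mu$ is $A$-strong to every $\nu<\alpha$ in $W$, contradicting $\alpha\in H$. This proves the claim.

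It follows that a final segment of $H$ is linearly ordered by $<_\cT$. Otherwise we could find a limit point $\beta$ of $H$ with incomparable pairs from $H$ cofinally below it. The downward closure of this final segment is the required branch.
\end{proof}

We also need the following simple observation.

\begin{prop}\label{prop:successors}
Suppose $K$ exists, $W$ is a definable inner model, and $i:K\to W$ is elementary. If $\beta$ is a singular cardinal closed under $i$, then $(\beta^+)^W=\beta^+$.
\end{prop}
\begin{proof}
Let $\beta\leq\xi<\beta^+$. By Theorem~\ref{th:K}~(2), $K$ has a well-order $w$ of $\beta$ of type $\xi$. Then $i$ embeds $w$ into the well-order $i(w)\cap(\beta\times\beta)\in W$, so $\xi<(\beta^+)^W$.
\end{proof}

\begin{thm}\label{th:embedding}
Suppose that Mighty Mouse does not exist, $\kappa$ is inaccessible, and $\psi$ is a witness for $K|\kappa$. Then there are a premouse $W$ of height $\kappa$, definable in the stable core of $V_\kappa$, and an elementary embedding $i:K|\kappa\to W$, definable in $V_\kappa$. The two defining formulas have no parameters and depend only on $\psi$.
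\end{thm}
\begin{proof}
Let $N$ be the stable core of $V_\kappa$. Let $\cG$ be the collection of $N$-generic $g\subseteq\mathbb F$ such that $N[g]$ satisfies the power set axiom and ``Mighty Mouse does not exist''. For $g\in\cG$, let $K_g$ be the core model of $N[g]$. By Theorem~\ref{th:generic}, there is $g_0\in\cG$ with $N[g_0]=V_\kappa$, and so $K_{g_0}=K|\kappa$. Using the forcing relation, $N$ can express that a formula holds in $N[g]$ for all $g\in\cG$.

We compare all the models $K_g$ at once, building $W$ level by level. Suppose we have built $W\|\eta$. Suppose also that for each $g$ we have a normal tree on $K_g$, following its strategy in $N[g]$ and using extenders indexed below $\eta$, whose last model $M_g$ satisfies $M_g\|\eta=W\|\eta$. If $E^{M_g}_\eta$ is the same for all $g$, we let $E^W_\eta$ be this common value. Otherwise we let $E^W_\eta=\emptyset$, and for each $g$ with $E^{M_g}_\eta\neq\emptyset$, we extend the tree by using this extender. In either case, $W|\eta$ is now an initial segment of every last model. At limit stages we take unions of the trees, adding the branch given by the strategy where necessary.

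The tree for $g$ results from iterating away the least disagreements of $K_g$ with $W|\eta$, so it is definable in $N[g]$ from $W|\eta$. A common value of the extenders $E^{M_g}_\eta$ can be read off from the forcing relation. So the construction of $W$ is a definable recursion in $N$.

\begin{claim}\label{cl:incompatible}
If, for every $g\in\cG$, the extender $E_g$ is used in the tree for $g$, then the extenders $E_g$ are not pairwise compatible.
\end{claim}
\begin{proof}
All the trees iterate toward $W$, and the index of a used extender is a cardinal in the later levels of $W$. So, by the initial segment condition, compatible extenders used in two of the trees are equal, exactly as in the proof of \cite[Theorem 3.11]{St}. But an extender which appears at the same index for all $g$ is put on the sequence of $W$ and is not used.
\end{proof}

\begin{claim}\label{cl:proper}
At every stage $\eta<\kappa$, $W|\eta$ is a proper initial segment of every last model.
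\end{claim}
\begin{proof}
Suppose $W|\eta$ is the last model for some $g$. Since $K_g$ is a proper class of $N[g]$, the main branch drops, so $W|\eta$ is not sound. Proper initial segments are sound, so $W|\eta$ is the last model for every $g$, and all the main branches drop. Let $k$ be largest such that $W|\eta$ is $k$-sound. In each tree, the branch embedding after the last drop is the core embedding $\mathfrak C_{k+1}(W|\eta)\to W|\eta$. So the first extenders used in these embeddings are pairwise compatible, contradicting Claim~\ref{cl:incompatible}.
\end{proof}

Thus the construction produces a premouse $W$ of height $\kappa$ and trees $\cT_g$ uniformly definable in $N[g]$. Either $\cT_g$ has length less than $\kappa$, does not drop on its main branch, and has last model $W$, or it has length $\kappa$ and common part model $W$.

\begin{claim}
$W$ satisfies $\ZFC$ and does not satisfy ``$\Ord$ is Woodin''.
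\end{claim}
\begin{proof}
This is clear if $K|\kappa$ embeds elementarily into $W$. So we can assume that $\cT_{g_0}$ has length $\kappa$. This tree belongs to $V$, where the strategy of $K$ gives it a cofinal branch $b$. By Proposition~\ref{prop:alternative} in $\la V_\kappa,b\ra$, we can also assume that $b$ overflows, with club $D$.

Choose $\beta\in D$ with $W|\beta\prec W$. The extender applied to $M_\beta$ along $b$ has critical point $\beta$ and comes from a model $M_\xi$ with $M_\xi|\beta=W|\beta$. In particular, $W\models\ZFC$. If $W$ satisfied ``$\Ord$ is Woodin'', then $M_\xi$ would be mighty. But $K$ is not mighty, and this is preserved by passing to initial segments and by iteration maps.
\end{proof}

Fix a witness for $W$. By Claim~\ref{cl:proper} and Proposition~\ref{prop:branch}, every $\cT_g$ of length $\kappa$ has a cofinal branch $b_g$, uniformly definable in $N[g]$. Say that $g$ \emph{overflows} if $\cT_g$ has length $\kappa$ and $b_g$ overflows. If $g$ does not overflow, then $N[g]$ has a definable elementary embedding of $K_g$ into $W$.

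\begin{claim}\label{cl:nooverflow}
No $g\in\cG$ overflows.
\end{claim}
\begin{proof}
Suppose some $g$ does. For each such $g$, let $D_g$ be the club from Proposition~\ref{prop:alternative}, and let $\delta_g=\min D_g$. By the $\Ord$-cc, the ordinals $\delta_g$ are bounded in $\kappa$. For a $\delta_g$-level $R$ of $W$, let
\[Y^g_R=\bigcup_{\beta\in D_g}t\big(i^g_{\delta_g,\beta}(R)\big).\]
Since $i^g_{\alpha,\beta}$ has critical point $\alpha$, these codes end-extend one another, and $(Y^g_R,D_g)$ is a ruler for $W$. Let $C$ and $\la Y^s\mid s\in I\ra$ be given by Theorem~\ref{th:rulers} for all these rulers. If $g$ overflows and $\beta\in C$, then by Proposition~\ref{prop:alternative},
\begin{equation}\tag{$*$}
\text{the levels coded by the sets $Y^g_R\cap\beta$ are cofinal in }(\beta^+)^W.
\end{equation}
Hence $(\beta^+)^W$ has cofinality at most $|I|$ in $N$ for every $\beta\in C$.

Suppose some $h\in\cG$ does not overflow. Choose $\beta\in C$ above $|I|^N$ which is a singular cardinal of $N[h]$ and is closed under the embedding of $K_h$ into $W$. By Proposition~\ref{prop:successors}, $(\beta^+)^W$ is regular in $N[h]$, and hence in $N$. This is a contradiction, so every $g\in\cG$ overflows.

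Working in $N$, choose $\alpha\in C$ such that any two distinct classes of the form $(Y^s)_e$, with $s\in I$ and $e<\alpha$, differ below $\alpha$. Let $X\subseteq\alpha$ be in $W$ and let $g\in\cG$. By $(*)$, $X=(Y^g_R)_e\cap\alpha$ for some $R$ and some $e<\alpha$. Then
\[i^g_{\alpha,\beta}(X)=(Y^g_R)_e\cap\beta\]
for all $\beta\in C$ above $\alpha$. By the choice of $\alpha$, the class $(Y^g_R)_e$ is determined by $X$. So $i^g_{\alpha,\beta}(X)$ does not depend on $g$.

Let $E_g$ be the extender applied at $\alpha$ along $b_g$. Its restriction to $\nu(E_g)$ is derived from $i^g_{\alpha,\beta}\restrict P(\alpha)^W$ for any sufficiently large $\beta\in C$. So the extenders $E_g$ are pairwise compatible, contradicting Claim~\ref{cl:incompatible}.
\end{proof}

Applying Claim~\ref{cl:nooverflow} to $g_0$ gives the embedding $i:K|\kappa\to W$. The premouse $W$ was defined in $N$ by a fixed formula. By elementarity, $\psi$ is a witness for $W$, so we may take it to be the witness fixed above. Then the formula defining $i$ depends only on $\psi$.
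\end{proof}

Theorem~\ref{th:close} follows from Proposition~\ref{prop:suitable}, Theorem~\ref{th:embedding}, and Proposition~\ref{prop:successors} applied in $V_\kappa$.

\section{Controlling definability at worldly cardinals}\label{sec:control}

We now show how to make a given $Z\subseteq\kappa$ definable in a forcing extension of $V_\kappa$, by a definition so complex that $Z$ does not affect a prescribed level of elementarity. The point of the next theorem is that $D$ is chosen before $Z$.

Given an inaccessible $\kappa$, we fix $B\subseteq\kappa$ such that $L_\alpha[B]=V_\alpha$ for all $\beth$-fixed points $\alpha\leq\kappa$.

\begin{thm}\label{th:control}
Let $\kappa$ be inaccessible, let $\delta<\kappa$ be an uncountable strong limit cardinal, and let $n\geq1$. There is a set $D\subseteq(\delta,\kappa)$, containing a club, such that for every $Z\subseteq\kappa$ there is a weakly homogeneous ${\leq}\delta$-closed forcing $\p_Z\subseteq V_\kappa$ with the following property. If $\q\in H_\delta$ is weakly homogeneous and $G\subseteq\q\times\p_Z$ is $V$-generic, then $\kappa$ is inaccessible in $V[G]$, and for $\delta<\alpha<\kappa$ the following are equivalent.
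\begin{itemize}
\item[(1)] $V[G]_\alpha\models\ZFC$ and $V[G]_\alpha\prec_{\Sigma_{n+1}}V[G]_\kappa$.
\item[(2)] $\alpha\in D$ and $\la V_\alpha,B,Z\ra\models\ZFC$.
\end{itemize}
For such $\alpha$, a subset of $\alpha$ in $V$ is definable over $V[G]_\alpha$ if and only if it is definable over $\la V_\alpha,B,Z\ra$.
\end{thm}
\begin{proof}
We use a version of the L\'evy hierarchy for models of $\ZFC$ with predicates $\vec A$. A formula is $\Sigma_1^*$ if it asserts that, for some $\beth$-fixed point $\gamma$, the structure $\la V_\gamma,\vec A\ra$ contains the parameters and satisfies a given formula about them. The classes $\Pi^*_k$ and $\Sigma^*_{k+1}$ are obtained as usual, and $\prec^*_n$ denotes $\Sigma^*_n$-elementarity. When there are no predicates, $\Sigma^*_k$ is the same as $\Sigma_{k+1}$ over $\ZFC$. Let $D$ be the set of $\alpha\in(\delta,\kappa)$ such that
\[\la V_\alpha,B\ra\models\ZFC\quad\text{and}\quad\la V_\alpha,B\ra\prec^*_n\la V_\kappa,B\ra.\]

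We will lift $\prec^*_n$ through two forcing notions, each time by the following argument. For $\Sigma_1^*$-formulas, we will give a $\Sigma^*_1$-definition of forcing. We extend it by saying that $p$ forces $\neg\varphi$ if no extension of $p$ forces $\varphi$, and that $p$ forces $\exists v\,\varphi$ if it forces an instance of $\varphi$. Then forcing a $\Sigma^*_k$- or $\Pi^*_k$-formula is a relation of the same complexity. Suppose that the truth lemma holds for these formulas, for $k\leq n$, both for a filter over $V_\kappa$ and for its restriction to $V_\alpha$. Then $\prec^*_n$ lifts from the ground models to the extensions. Indeed, a formula true in the smaller extension is forced over $V_\alpha$ by a condition in the filter, and the same condition forces it over $V_\kappa$.

Fix $Z$. First we hide $Z$ in a partially generic function $F:\kappa\to2$. Using the canonical well-order of $L[B]$, enumerate the $\Sigma^*_n$-definitions, with parameters, of subsets of $2^{<\kappa}$ over $\la V_\kappa,B\ra$. For $\alpha\in D$, the first $\alpha$ of them are those with parameters in $V_\alpha$. Let $f_0=\emptyset$, and take unions at limits. Given $f_\xi$, append the bit $Z(\xi)$. If the resulting sequence has an extension in the $\xi$-th set, let $f_{\xi+1}$ be the least such extension. Otherwise let $f_{\xi+1}$ be that sequence itself. Let $F=\bigcup_{\xi<\kappa}f_\xi$.

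\begin{claim}\label{cl:inversion}
Let $\alpha\in D$. If one of $\la V_\alpha,B,Z\ra$ and $\la V_\alpha,B,F\ra$ satisfies $\ZFC$, then both do, they have the same definable subsets, and $\la V_\alpha,B,F\ra\prec^*_n\la V_\kappa,B,F\ra$.
\end{claim}
\begin{proof}
Since $\alpha\in D$, the structure $\la V_\alpha,B\ra$ correctly computes $f_{\xi+1}$ from $f_\xi$ and $Z(\xi)$ whenever $\xi,f_\xi\in V_\alpha$. Also $Z(\xi)=F(\dom f_\xi)$. So whichever structure satisfies $\ZFC$ can carry out the first $\alpha$ steps of the recursion. Thus $f_\xi\in V_\alpha$ for all $\xi<\alpha$, and $f_\alpha=F\restrict\alpha$. It follows that each of $Z\cap\alpha$ and $F\restrict\alpha$ is definable from the other over $\la V_\alpha,B\ra$.

By construction, for every $\Sigma^*_n$-subset of $2^{<\kappa}$, some initial segment of $F$ belongs to it or has no extension in it. The same holds for $F\restrict\alpha$ over $\la V_\alpha,B\ra$. Say that $f$ forces a $\Sigma^*_1$-formula if the formula holds at some $\gamma\leq\dom f$ with $f\restrict\gamma$ in place of $F$. Induction on $k\leq n$ gives the truth lemma for $\Sigma^*_k$- and $\Pi^*_k$-formulas, so the lifting argument applies.
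\end{proof}

Next we code $B$ and $F$ into the continuum pattern. Let $A\subseteq\kappa$ be their join. Let $\la c_\xi\mid\xi<\kappa\ra$ enumerate the strong limit cardinals in $[\delta,\kappa)$. Given $\xi$, write $b_k=\beth_k(c_\xi)$ and define, with full support,
\[\mathbb C_\xi=\begin{cases}
\prod_{1\leq k<\omega}\Coll(b_k^+,b_{k+1})&\text{if }\xi\in A,\\[2pt]
\prod_{1\leq k<\omega}\Add(b_{3k}^+,b_{3k+2}^+)&\text{if }\xi\notin A.
\end{cases}\]
Let $\p_Z$ be the product of the $\mathbb C_\xi$, with supports bounded below every inaccessible cardinal in $(\delta,\kappa]$. It is weakly homogeneous and ${\leq}\delta$-closed. Let $\R=\q\times\p_Z$, and factor it as $\R_{<\xi}\times\R_{\geq\xi}$, with $\q$ in the first part. Then $|\R_{<\xi}|\leq2^{c_\xi}$ and $\R_{\geq\xi}$ is ${\leq}2^{c_\xi}$-closed.

More finely, the part of $\R$ preceding a factor at $b_k^+$ has size at most $b_k$, and the rest is ${\leq}b_k$-closed. By Easton's lemma, $\kappa$ remains inaccessible, and the strong limit cardinals and $\beth$-fixed points in $(\delta,\kappa)$ are unchanged. If $\xi\in A$, then the cardinals of $V[G]$ in $[b_1^+,c_{\xi+1})$ are the $b_k^+$, and there are at most $b_{k+2}$ nice names for subsets of $b_k^+$, so the $\GCH$ holds at all of them. If $\xi\notin A$, then $b_{3k}^+$, $b_{3k+1}^+$ and $b_{3k+2}^+$ are preserved, so the $\GCH$ fails at $b_{3k}^+$ for all $k\geq1$. Thus $\xi\in A$ if and only if, in $V[G]$, the $\GCH$ holds on a final segment of the cardinals below $c_{\xi+1}$.

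It follows that, for $\beth$-fixed points $\gamma\in(\delta,\kappa]$, the structure $\la V_\gamma,B,F\ra=\la L_\gamma[B],B,F\ra$ is uniformly definable over $V[G]_\gamma$ from $\delta$. In particular, $\Sigma^*_k$-formulas of $\la V_\kappa,B\ra$ translate uniformly into $\Sigma^*_k$-formulas of $V[G]_\kappa$. So (1) implies that $\alpha\in D$ and $\la V_\alpha,B,F\ra\models\ZFC$. By Claim~\ref{cl:inversion}, (1) implies (2), and also that every set definable over $\la V_\alpha,B,Z\ra$ is definable over $V[G]_\alpha$.

Now assume (2), so that $\la V_\alpha,B,F\ra\models\ZFC$. Over this model, $\R\cap V_\alpha=\bigcup_{\xi<\alpha}\R_{<\xi}$ is a definable progressively closed class product, and so it preserves $\ZFC$. We have $V[G]_\alpha=V_\alpha[G\cap V_\alpha]$. For singular $\alpha$, the filter $G\cap V_\alpha$ need not be class generic over $\la V_\alpha,B,F\ra$, but the next claim is enough for us.

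\begin{claim}\label{cl:master}
Every $p\in\R\cap V_\alpha$ has an extension in $\R$ forcing that $G\cap V_\alpha$ is generic for $\R\cap V_\alpha$ over $\la V_\alpha,B,F\ra$.
\end{claim}
\begin{proof}
If $\alpha$ is regular, then it is inaccessible and $\R\cap V_\alpha=\R_{<\alpha}$ is a factor of $\R$. So suppose $\rho=\cf(\alpha)<\alpha$.

Fix a formula $\varphi$ and $\gamma<\alpha$. Let $\mathcal D$ be the family of open dense subclasses of $\R\cap V_\alpha$ defined by $\varphi$ with parameters in $V_\gamma$. Given $q\in\R\cap V_\alpha$, choose $\xi<\alpha$ above $\rho$, $|V_\gamma|$, and the support of $q$. Working in $\la V_\alpha,B,F\ra$, use the closure of $\R_{\geq\xi}$ to find $q'\in\R_{\geq\xi}\cap V_\alpha$ such that, for every $\Delta\in\mathcal D$, the set $\{r\in\R_{<\xi}\mid r\cup q'\in\Delta\}$ is dense in $\R_{<\xi}$. Then $q\cup q'$ forces that $G$ meets every $\Delta\in\mathcal D$.

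It suffices to treat $\rho$ many pairs $(\varphi,\gamma)$, and we do so in a sequence of length $\rho$, starting from $p$. Only coordinates above $\rho$ are changed, so the unions at limit stages are conditions. Before stage $\rho$ their supports are bounded in $\alpha$, so they lie in $V_\alpha$. The final union is as required.
\end{proof}

Say that $p$ forces a $\Sigma_1^*$-formula $\varphi(\vec\tau)$ if, for some $\xi$, $p\in\R_{<\xi}$, the $\vec\tau$ are $\R_{<\xi}$-names, and $p$ forces in $\R_{<\xi}$ that $\varphi(\vec\tau)$ holds at some $\gamma<\xi$. This relation is $\Sigma^*_1$ in $B$ and $F$, with parameters $\q$ and $\delta$. By Claim~\ref{cl:inversion} and the lifting argument, any condition as in Claim~\ref{cl:master} forces (1). Since $\R$ is weakly homogeneous, every condition forces (1).

Finally, suppose $X\subseteq\alpha$ is in $V$ and is defined over $V[G]_\alpha$ by $\varphi(\cdot,\tau_G)$. We can take $\tau\in V_\alpha$ to be an $\R_{<\xi}$-name for some $\xi<\alpha$. By the homogeneity of $\R_{\geq\xi}$, some $p\in G\cap\R_{<\xi}$ forces that this formula defines $\check X$. By Claim~\ref{cl:master}, no extension of $p$ in $\R\cap V_\alpha$ can decide $\varphi(\check\eta,\tau)$ incorrectly in the class forcing over $\la V_\alpha,B,F\ra$. So $X$ is the set of $\eta$ such that $p$ forces $\varphi(\check\eta,\tau)$ in the usual sense for that class forcing. Thus $X$ is definable over $\la V_\alpha,B,F\ra$, and hence over $\la V_\alpha,B,Z\ra$.
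\end{proof}

\section{Coding into the stable core}\label{sec:coding}

We can now code an arbitrary set. The additional small forcing $\q$ in the next theorem will allow us to take products of the coding forcings.

\begin{thm}\label{th:coding}
Suppose that Mighty Mouse does not exist and $\kappa$ is suitable. Let $\delta<\kappa$ be an uncountable strong limit cardinal and let $x\subseteq\delta$. There is a weakly homogeneous ${\leq}\delta$-closed forcing $\p\subseteq V_\kappa$ such that, whenever $\q\in H_\delta$ is weakly homogeneous and ${\leq}2^{\omega_1}$-closed and $G\subseteq\q\times\p$ is $V$-generic,
\[x\in L[S^{V[G]}\cap V_{\kappa+\omega}].\]
\end{thm}
\begin{proof}
Let $\psi$ be a witness for $K|\kappa$. Theorem~\ref{th:embedding} provides formulas, depending only on $\psi$, which define $i$ and $W$. Choose $n\geq1$ so large that the first formula and the relativization of the second to the stable core are $\Sigma_{n+1}$. Let $D$ be given by Theorem~\ref{th:control} for $\kappa$, $\delta$, and $n$.

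We first choose two sets $X,Y\in K$. Since $(\kappa^+)^K=\kappa^+$, there are $\kappa^+$ many codes of $\kappa$-levels of $K$. Only $\kappa$ many of them are definable over any given structure on $V_\kappa$. So we can choose codes
\[Y_0\lhd Y_1\lhd\dots\lhd Y_\omega\]
such that $Y_0$ is not definable over $\la V_\kappa,B\ra$ and, for $k<\omega$, $Y_{k+1}$ is not definable over $\la V_\kappa,B,Y_k\ra$. By Proposition~\ref{prop:codes}~(1), there is $\varepsilon<\kappa$ such that whenever $k<l\leq\omega$, we have $Y_k=(Y_l)_e$ for some $e<\varepsilon$. Let $C=\clos(Y_\omega)\setminus\varepsilon$. By Proposition~\ref{prop:codes}~(2) and~(3), $C$ is a club which belongs to $K$ and is contained in every $\clos(Y_k)$.

For $Z,Y\subseteq\kappa$, let $\Miss(Z,Y)$ be the set of $\alpha\in D$ such that
\begin{itemize}
\item $\alpha$ is a limit point of $C$,
\item $\la V_\alpha,B,Z\ra\models\ZFC$, and
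\item $Y\cap\alpha$ is not definable over $\la V_\alpha,B,Z\ra$.
\end{itemize}
These sets have the following properties.
\begin{itemize}
\item[(a)] Whether $\alpha\in\Miss(Z,Y)$ does not change if we alter $Z$ outside an interval $[\gamma,\alpha)$ with $\gamma<\alpha$.
\item[(b)] $\Miss(Y,Y)=\emptyset$.
\item[(c)] $\Miss(\emptyset,Y_0)$ and each $\Miss(Y_k,Y_{k+1})$ are unbounded in $\kappa$.
\item[(d)] $\Miss(\emptyset,Y_k)\subseteq\Miss(\emptyset,Y_{k+1})$.
\end{itemize}
Property (a) holds because $Z\cap\gamma$ is available as a parameter, and (b) is trivial. For (c), if $Y$ is not definable over $\la V_\kappa,B,Z\ra$, then $\Miss(Z,Y)$ contains every limit point $\alpha\in D$ of $C$ with $\la V_\alpha,B,Z,Y\ra\prec\la V_\kappa,B,Z,Y\ra$. Property (d) holds because $Y_k\cap\alpha$ is definable from $Y_{k+1}\cap\alpha$ for $\alpha\in C$.

Let $m_k(\gamma)$ be the least element of $\Miss(\emptyset,Y_k)$ above $\gamma$. For each $\gamma<\kappa$, the sequence $\la m_k(\gamma)\mid k<\omega\ra$ is nonincreasing by (d), so it is eventually constant. Hence there is $k<\omega$ such that $m_k(\gamma)=m_{k+1}(\gamma)$ for unboundedly many $\gamma<\kappa$. Fix such a $k$, and let $X=Y_k$ and $Y=Y_{k+1}$.

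We now write the code. We define a continuous increasing sequence $\la\gamma_\xi\mid\xi\leq\delta\ra$ with $\gamma_0=\delta$, together with a set $Z\subseteq[\gamma_0,\gamma_\delta)$.
\begin{itemize}
\item If $\xi\in x$, let $\gamma_{\xi+1}$ be the least element of $\Miss(X,Y)$ above $\gamma_\xi$. Let $Z$ agree with $X$ on $[\gamma_\xi,\gamma_{\xi+1})$.
\item If $\xi\notin x$, choose $\gamma>\gamma_\xi$ with $m_k(\gamma)=m_{k+1}(\gamma)$, and let $\gamma_{\xi+1}$ be this common value. Let $Z$ agree with $Y$ on $[\gamma_\xi,\gamma)$ and be empty on $[\gamma,\gamma_{\xi+1})$.
\end{itemize}
By (a) and (b), in both cases $\gamma_{\xi+1}$ is the least element of $\Miss(Z,Y)$ above $\gamma_\xi$, and
\[\xi\in x\iff\gamma_{\xi+1}\notin\Miss(Z,X).\]
Fix $\lambda\in C$ above $\gamma_\delta$. Any inner model containing $\Miss(Z,X)\cap\lambda$ and $\Miss(Z,Y)\cap\lambda$ can recover the sequence $\la\gamma_\xi\mid\xi\leq\delta\ra$, and then $x$.

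Let $\p=\p_Z$, and let $\q$ and $G$ be as in the statement. From now on we work in $V[G]$, and we let $M=L[S\cap V_{\kappa+\omega}]$. It remains to show that the two sets above, as computed in $V$, belong to $M$.

In $V[G]$, Mighty Mouse does not exist, $\kappa$ is inaccessible, and $K$ is unchanged. So Theorem~\ref{th:embedding} gives $i:K|\kappa\to W$ with $W\subseteq M$. The sets
\[X'=i(X\cap\lambda),\qquad Y'=i(Y\cap\lambda),\qquad C'=i(C\cap\lambda)\]
belong to $M$. Let $\Gamma$ be the set of $\alpha\in(\delta,\lambda)$ which are worldly in $V[G]$ and satisfy $(n+1,\alpha,\kappa)\in S$. By Proposition~\ref{prop:worldly}, $\Gamma\in M$. By Theorem~\ref{th:control}, $\Gamma$ is exactly the set of $\alpha\in D\cap\lambda$ with $\la V_\alpha,B,Z\ra\models\ZFC$.

Let $\alpha\in\Gamma$. By the choice of $n$, the ordinal $\alpha$ is closed under $i$, the map $i\restrict(K|\alpha)$ is definable over $V[G]_\alpha$, and $W|\alpha$ is definable in the stable core $\la L_\alpha[S],\in,S\ra$ of $V[G]_\alpha$.

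\begin{claim}
For $\alpha\in\Gamma$, $\alpha$ is a limit point of $C$ if and only if it is a limit point of $C'$. If it is, then $X\cap\alpha$ is definable over $\la V_\alpha,B,Z\ra$ if and only if $X'\cap\alpha$ is definable over $\la L_\alpha[S],\in,S\ra$. The same holds for $Y$ and $Y'$.
\end{claim}
\begin{proof}
Since $\alpha$ is closed under $i$, we have $C'\cap\alpha=\bigcup_{\gamma<\alpha}i(C\cap\gamma)$, which gives the first assertion. Similarly,
\[X'\cap\alpha=\bigcup_{\gamma<\alpha}i(X\cap\gamma)\qquad\text{and}\qquad X\cap\alpha=\{\eta<\alpha\mid i(\eta)\in X'\cap\alpha\}.\]
So $X\cap\alpha$ is definable over $V[G]_\alpha$ if and only if $X'\cap\alpha$ is. By Theorem~\ref{th:control}, the former is equivalent to the definability of $X\cap\alpha$ over $\la V_\alpha,B,Z\ra$.

Suppose $X'\cap\alpha$ is definable over $V[G]_\alpha$. Then so is the set
\[D'=\{\beta<\alpha\mid X'\cap\beta\text{ is the code of a $\beta$-level of }W\}.\]
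By elementarity, $D'=i(\clos(X)\cap\lambda)\cap\alpha$. So $D'$ is closed in $\alpha$, and it is unbounded because it contains $C'\cap\alpha$. Thus $(X'\cap\alpha,D')$ is a ruler for $W|\alpha$. By Corollary~\ref{cor:rulers} with $U=V[G]_\alpha$, the set $X'\cap\alpha$ is definable over $\la L_\alpha[S],\in,S\ra$. The converse holds because this structure is definable over $V[G]_\alpha$. The argument for $Y$ is identical.
\end{proof}

By the claim, $\Miss(Z,X)\cap\lambda$ is the set of $\alpha\in\Gamma$ such that $\alpha$ is a limit point of $C'$ and $X'\cap\alpha$ is not definable over $\la L_\alpha[S],\in,S\ra$. This set belongs to $M$, and likewise so does $\Miss(Z,Y)\cap\lambda$. Therefore $x\in M$.
\end{proof}

\section{Universes which are stable cores}\label{sec:universes}

Coding every set of $V$ gives the analogues for the stable core of the theorems of Roguski and McAloon.

\begin{thm}\label{th:class}
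Suppose that Mighty Mouse does not exist and there is a proper class of suitable cardinals.
\begin{itemize}
\item[(1)] $V$ is the stable core of a class-forcing extension.
\item[(2)] $V$ has a class-forcing extension which is its own stable core.
\end{itemize}
In both cases, the forcing can be chosen to leave any given $V_\theta$ unchanged.
\end{thm}
\begin{proof}
We first force a global well-order without adding sets, and we use it to make all choices below.

For (1), we define $\delta_\xi<\kappa_\xi$ and $\p_\xi$ by recursion on $\xi\in\Ord$. Let $\q_\xi$ be the full support product $\prod_{\eta<\xi}\p_\eta$. Let $\delta_\xi$ be a $\beth$-fixed point above $\theta$ and all earlier $\kappa_\eta$ with $\q_\xi\in H_{\delta_\xi}$. Let $x_\xi\subseteq\delta_\xi$ code $V_{\delta_\xi}$, let $\kappa_\xi>\delta_\xi$ be suitable, and let $\p_\xi$ be given by Theorem~\ref{th:coding} for these data. Let $G$ be generic for the product of all the $\p_\xi$ with set-sized supports. This product is progressively closed, so $V[G]\models\ZFC$.

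The factors after $\p_\xi$ do not change $H_{\kappa_\xi}$, and $\q_\xi$ is weakly homogeneous and ${\leq}2^{\omega_1}$-closed. So Theorem~\ref{th:coding} gives $x_\xi\in L[S^{V[G]}]$ for every $\xi$. Hence $V\subseteq L[S^{V[G]}]$. Conversely, each initial segment of $S^{V[G]}$ is ordinal definable in the extension by some weakly homogeneous $\q_\xi$, so it belongs to $V$. Hence $L[S^{V[G]}]=V$.

For (2), we use an iteration with set-sized supports instead. At stage $\xi$, we apply Theorem~\ref{th:coding} in $V[G_\xi]$, with trivial $\q$, to a set coding $V[G_\xi]_{\delta_\xi}$. Here $\delta_\xi$ is a $\beth$-fixed point above $\theta$, the earlier $\kappa_\eta$, and the size of the iteration so far. The theorem applies because Mighty Mouse does not exist in $V[G_\xi]$ and suitable cardinals above $\delta_\xi$ remain suitable there. The tails of the iteration are increasingly closed. So $\ZFC$ is preserved, each code survives, and every set of $V[G]$ belongs to some $V[G_\xi]_{\delta_\xi}$. Thus $V[G]=L[S^{V[G]}]$.
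\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:local}]
Suppose Mighty Mouse does not exist. If there is a proper class of measurable cardinals, then there is a proper class of suitable cardinals by Proposition~\ref{prop:suitable}. Every set is coded by a set of ordinals, so (2) of Theorem~\ref{th:main} follows from Theorem~\ref{th:coding}, and (3), (4) and (5) follow from Theorem~\ref{th:class}. If $\kappa$ is a single measurable cardinal, then $V_\kappa$ satisfies the hypotheses of Theorem~\ref{th:class}, again by Proposition~\ref{prop:suitable}.

If Mighty Mouse exists, then it remains Mighty Mouse in every outer model of $V$ or of $V_\kappa$. By Theorem~\ref{th:capture}, a real coding it is not in the stable core of any such model. So all the other statements fail.
\end{proof}

These results apply, for example, to the minimal model with a proper class of strong cardinals and to each of its set-forcing extensions. They also answer another question from \cite{FGM}.

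\begin{cor}
Relative to a measurable cardinal, it is consistent that the stable core of the stable core is smaller than the stable core.
\end{cor}
\begin{proof}
Let $r$ be a Cohen real over $L[\mu]$, and let $U=V_\kappa^{L[\mu][r]}$, where $\kappa$ is the measurable cardinal. By Theorem~\ref{th:local}, $U$ is the stable core of a class-forcing extension. By the homogeneity of Cohen forcing, the stable core of $U$ is contained in $L[\mu]$, so it does not contain $r$.
\end{proof}

\section{Open Questions}

Our code is written at worldly cardinals below a suitable cardinal, so it says nothing about universes without inaccessible cardinals.

\begin{question}
Suppose no inner model satisfies ``$\Ord$ is Woodin''. Must $V$ be the stable core of a class-forcing extension?
\end{question}

Theorem~\ref{th:close} places a copy of $K|\kappa$ in the stable core, and Theorem~\ref{th:class} puts $K$ itself there after forcing.

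\begin{question}
Suppose there is a proper class of measurable cardinals and Mighty Mouse does not exist. Must $K\subseteq L[S]$?
\end{question}

Finally, on the other side of the dichotomy, coding is not available to violate regularity properties.

\begin{question}
If Mighty Mouse exists, does the stable core satisfy the $\GCH$?
\end{question}

\end{document}
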